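\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathcal]{euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Epi}{\cE_\pi}
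\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\surj}{\twoheadrightarrow}
\DeclareMathOperator*{\colim}{colim}
\setlist[enumerate]{label=(\arabic*)}

\begin{document}

\title{The category of $\pi$-finite objects over an elementary topos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anel proved that $\pi$-finite spaces, the $\infty$-pretopos generated by finite sets, form a locally cartesian closed category with enough univalent maps.
We determine exactly which elementary 1-topoi can replace finite sets in each half of this statement.
Both answers are conditions on cohomology, and both conditions follow from the weak choice axiom WISC.
We show that cartesian closure can fail for the first time at any prescribed truncation level, that it does not follow from univalence, and that some Boolean 1-topos with natural numbers has no higher analogue at all.
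\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Every Grothendieck 1-topos is the category of 0-truncated objects of a Grothendieck $\infty$-topos.
One would like to know how much of this survives for elementary topoi.
Anel \cite{Anel} settled the simplest case, that of finite sets.
Adding quotients of Segal groupoids to finite sets produces the category $\cS_\pi$ of $\pi$-finite spaces.
His main result is that $\cS_\pi$ is a locally cartesian closed $\infty$-pretopos, that it has a subobject classifier and enough univalent maps, and that it is initial among locally cartesian closed $\infty$-pretopoi.

Later work has concentrated on realizability.
Awodey and Emmenegger \cite{AE} proposed an effective 2-topos, and Anel, Awodey and Barton have announced an effective $\infty$-topos.
The most general results we know are those of Maruyama \cite{Mar1,Mar2}, who uses the higher exact completion of Stefanich \cite{Stefanich}.
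He proves that local cartesian closure passes from the ordinary exact completion to the higher one when there is a covering class of projectives closed under finite limits, and he extends this to sheaf subtopoi of his realizability models.
Here we treat an arbitrary elementary 1-topos, and more generally any locally cartesian closed 1-pretopos.

\begin{center}
*
\end{center}

Let $\cE$ be a small 1-pretopos and $\Sh(\cE)$ its $\infty$-topos of sheaves for the coherent topology.
We write $\Epi\subset\Sh(\cE)$ for the closure of $\cE$ under quotients of Segal groupoids.
It is an $\infty$-pretopos with Postnikov truncations, its 0-truncated objects are those of $\cE$, and it has a subobject classifier if $\cE$ has one.
These facts are formal, and are recalled in Section~\ref{sec:finite}.
The difficulty lies with dependent products and univalent maps.

A map $f:A\to B$ of $\cE$ has two kinds of cohomology sheaves over $B$:
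\begin{itemize}
\item the sheaf $R^1f_*\GG$ of isomorphism classes of principal $\GG$-bundles, for $\GG$ an internal groupoid of $\cE_{/A}$;
\item the higher direct images $R^nf_*M$, for $M$ an abelian group of $\cE_{/A}$.
\end{itemize}
For $\cE$ locally cartesian closed, we prove the following.
\begin{enumerate}
\item\label{P1} $\Epi$ is locally cartesian closed if and only if all the sheaves $R^1f_*\GG$ and $R^nf_*M$ are representable in $\cE$ (Theorem~\ref{thm:lcc}).
\item\label{P2} $\Epi$ has enough univalent maps if and only if the abelian sheaves $R^nf_*M$ are representable in $\cE$ (Theorem~\ref{thm:univ}).
\item\label{P3} Both conditions hold if $\cE$ satisfies WISC, the axiom of weakly initial sets of covers (Theorem~\ref{thm:wisc} and Corollary~\ref{cor:all}).
\item\label{P4} In that case, $\Epi$ is the initial locally cartesian closed $\infty$-pretopos under $\cE$ in which the dependent products and the weakly initial families of covers of $\cE$ are respected (Theorem~\ref{thm:initial}).
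\end{enumerate}
For finite sets, \ref{P3} and \ref{P4} give back \cite[Theorems 3.4.7, 4.2.1 and 5.2.2]{Anel}.
For pretopoi, \ref{P3} contains Maruyama's theorem on projective covers.
It also applies to every predicative topos in the sense of van den Berg \cite{vdB}, and thus to every 1-topos obtained from sets by iterating internal sheaf and realizability constructions in any order.

\medskip
These statements are sharp.
We construct Boolean elementary 1-topoi $\cE$ with a natural numbers object having each of the following behaviours.
\begin{enumerate}[label=(\alph*)]
\item\label{Fa} For any given $n\geq1$, the $(n-1)$-truncated objects of $\Epi$ form a locally cartesian closed category, but the $n$-truncated ones do not form a cartesian closed category (Theorem~\ref{thm:hierarchy}).
\item\label{Fb} $\Epi$ has enough univalent maps but is not cartesian closed (Theorem~\ref{thm:univ-not-cc}).
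\item\label{Fc} $\Epi$ is locally cartesian closed, but WISC fails in $\cE$ (Theorem~\ref{thm:not-wisc}).
\item\label{Fd} No locally cartesian closed $\infty$-category with enough univalent maps has $\cE$ as its category of 0-truncated objects (Theorem~\ref{thm:none}).
\end{enumerate}
By \ref{Fa}, no finite range of degrees suffices in \ref{P1} or \ref{P2}.
By \ref{Fb}, the non-abelian condition in \ref{P1} cannot be dropped, and the implication from local cartesian closure to univalence of \cite[Appendix A.3]{Anel} has no converse.
Fact~\ref{Fd} applies in particular to the elementary $\infty$-topoi of \cite{Rasekh} and of \cite{AP}.
The examples need no large cardinal.

\medskip
Maruyama also characterizes the existence of dependent products of $n$-truncated maps by a condition $\mathrm{CF}_n$, which asks that each of these products be covered by an object of the base \cite[\S2.2]{Mar1}.
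That condition ranges over all diagrams of higher objects, whereas \ref{P1} involves only maps, groups and groupoids of $\cE$.
Fact~\ref{Fa} shows that his conditions $\mathrm{CF}_n$, $n\geq0$, which all coincide in the presence of projective covers, form a strict hierarchy in general.
The pattern of induction used for \ref{P3} and \ref{P4} (treat the diagonal one level lower, then find a cover) appears in \cite{Mar1}; what we add is a cover that uses no projectives.
The reduction of cosimplicial limits to finite limits and the construction of univalent reflections are taken from \cite{Anel}.

The link between choice and the size of $H^1$ is older.
Blass \cite{Blass} measured failures of choice by the cohomology of discrete sets.
Makkai \cite{Makkai} proved that anafunctors are cartesian closed under a weak choice axiom, and Roberts \cite{Rob1} used WISC to bound their size.
Roberts also refuted WISC in a 1-topos of continuous actions of a large group \cite{Rob2}, and our examples build on that idea.
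It is known that $H^1$ can be a proper class without choice; we recall this from a MathOverflow discussion of anafunctors by Henry and Karagila.
This is the case $n=1$ of \ref{Fa}, and it is the starting point for \ref{Fd}.
The new ingredient for $n\geq2$, and for \ref{Fb} and \ref{Fc}, is the use of large groups with prescribed homology and no small quotients.

Two matters are not addressed.
We do not construct universes closed under dependent sums and products, of which there are not enough even in $\cS_\pi$ \cite[Theorem 4.2.8]{Anel}.
And, apart from \ref{Fd}, our negative results concern only extensions of $\cE$ in which every object is covered by a 0-truncated one.

\paragraph{Convention}
As in \cite{Anel}, the prefix ``$\infty$-'' is omitted from now on, and classical notions carry the prefix ``1-''.
A \emph{surjection} is an effective epimorphism.
A \emph{pretopos} is a category with finite limits, disjoint and universal finite sums, and effective and universal quotients of Segal groupoids \cite[Definition A.6.1.1]{SAG}.
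Morphisms of pretopoi preserve finite limits, finite sums and surjections, hence these quotients.
A \emph{$\Pi$-pretopos} is a locally cartesian closed pretopos.
We write $\cC^{\leq n}$ for the $n$-truncated objects of $\cC$, $\tau_n$ for truncation, $\Delta f$ for the diagonal of $f$, and $f_*$ for the dependent product along $f$.
Base change is denoted by a subscript, as in $f_L:A_L\to L$.
Dependent products commute with base change, and we use this without comment.
The metatheory has the axiom of choice.

\section{\texorpdfstring{$\cE$}{E}-finite sheaves}
\label{sec:finite}

The material of this section is essentially in \cite[Appendix A]{SAG} and \cite{Stefanich}.
We include short proofs of the forms we need.

\subsection{Definition and characterizations}

We fix a small 1-pretopos $\cE$.
The Yoneda embedding $\cE\subset\Sh(\cE)$ preserves finite limits, finite sums and surjections.
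Since covering families are finite and $\cE$ has finite sums, we have:
\begin{itemize}
\item[(Q)] if $X\surj A$ is a surjection of sheaves and $A\in\cE$, some surjection $A'\surj A$ of $\cE$ factors through $X$.
\end{itemize}

\begin{definition}
A sheaf is \emph{$\cE$-covered} if it receives a surjection from an object of $\cE$.
A map $X\to Y$ is \emph{$\cE$-covered} if $X\times_YB$ is so for every $B\to Y$ with $B\in\cE$.
A map $f$ is \emph{$\cE$-finite} if it is truncated and all the $\Delta^kf$, $k\geq0$, are $\cE$-covered.
We denote by $\Epi\subset\Sh(\cE)$ the full subcategory of the sheaves $X$ such that $X\to1$ is $\cE$-finite.
\end{definition}

A map $X\to B$ with $B\in\cE$ is $\cE$-covered exactly when the sheaf $X$ is.
A map is $\cE$-finite exactly when it is $\cE$-covered and has an $\cE$-finite diagonal.
For finite sets, the definition is the Kuratowski characterization of $\cS_\pi$ \cite[Proposition 2.1.1]{Anel}.

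\begin{lemma}
\label{lem:calculus}
\begin{enumerate}
\item The $\cE$-finite maps contain the maps of $\cE$ and are closed under base change, diagonals and composition.
\item If $Y\in\Epi$, a map $X\to Y$ is $\cE$-finite if and only if $X\in\Epi$.
\item (Locality) A map is $\cE$-finite if its base change along some surjection is.
A truncated map is $\cE$-finite if all its base changes to objects of $\cE$ are.
\end{enumerate}
\end{lemma}
\begin{proof}
The $\cE$-covered maps contain the maps of $\cE$ and are closed under base change and composition.
They descend along surjections by (Q).
Diagonals commute with base change, which gives (3) and all of (1) except composition.
The map $\Delta(gf)$ is the composite of $\Delta f$ and a base change of $\Delta g$, so composition follows by induction on the truncation level.
For (2), factor $X\to Y$ as $X\to X\times Y\to Y$.
The two maps are base changes of $\Delta(Y\to1)$ and of $X\to1$.
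\end{proof}

\subsection{Elementary properties}

\begin{proposition}
\label{prop:pretopos}
The subcategory $\Epi\subset\Sh(\cE)$ is closed under finite limits, finite sums, quotients of Segal groupoids, and truncation of maps.
In particular it is a pretopos.
Moreover $\Epi^{\leq0}=\cE$.
\end{proposition}
\begin{proof}
Finite limits follow from Lemma~\ref{lem:calculus}.
A sum of two $\cE$-covered maps is $\cE$-covered, and diagonals commute with sums of maps.
So $X+Y\to1+1$ is $\cE$-finite when $X,Y\in\Epi$.

Let $X$ be the quotient of a Segal groupoid $X_\bullet$ of $\Epi$.
It is $\cE$-covered since $X_0$ is.
The base change of its diagonal along $X_0\times X_0\surj X\times X$ is $X_1\to X_0\times X_0$, so $X\in\Epi$ by locality.

Let $X\to X'\to Y$ be the $n$-truncation of an $\cE$-finite map $f$, with $n\geq-1$.
The map $X'\to Y$ is $\cE$-covered because $X\to X'$ is surjective.
The base change of its diagonal along $X\times_YX\surj X'\times_YX'$ is the $(n-1)$-truncation of $\Delta f$.
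By induction from $n=-2$, the map $X'\to Y$ is $\cE$-finite.

Finally, let $X\in\Epi^{\leq0}$ and choose $A\surj X$ with $A\in\cE$.
The subobject $A\times_XA\subset A\times A$ is $\cE$-covered, hence the image of a map of $\cE$.
It is thus an equivalence relation of $\cE$, and its quotient $X$ is in $\cE$.
\end{proof}

\begin{remark}[Induction on nerves]
\label{rem:nerve}
If $X\in\Epi$ is $m$-truncated with $m\geq1$, the nerve of a surjection $A\surj X$ with $A\in\cE$ is a Segal groupoid of $(m-1)$-truncated objects of $\Epi$, with quotient $X$.
So $\Epi$ is the closure of $\cE$ under such quotients.
\end{remark}

\begin{proposition}[Recognition]
\label{prop:recognition}
Let $\cC$ be a small pretopos in which every object is truncated and receives a surjection from a 0-truncated object.
Then $\cC\simeq\Epi$ for the 1-pretopos $\cE=\cC^{\leq0}$.
\end{proposition}
\begin{proof}
The restricted Yoneda functor $h:\cC\to\Sh(\cE)$ preserves finite limits.
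It preserves surjections by the covering hypothesis, so it preserves quotients of Segal groupoids.
The map $\Map(X,Y)\to\Map(hX,hY)$ is invertible for $X\in\cE$.
By induction on nerves in $\cC$, it is invertible for all $X$, and $h$ takes values in $\Epi$.
A Segal groupoid in the image of $h$ then comes from $\cC$, so the image is all of $\Epi$ by Remark~\ref{rem:nerve}.
\end{proof}

\begin{proposition}[Subobject classifier]
\label{prop:omega}
A subobject classifier $\Omega$ of $\cE$ is a subobject classifier of $\Epi$.
\end{proposition}
\begin{proof}
Let $\widehat\Omega$ be the subobject classifier of $\Sh(\cE)$.
The map $\Omega\to\widehat\Omega$ classifying $1\to\Omega$ is injective on each object of $\cE$, so it is a monomorphism.
If $X\to\widehat\Omega$ classifies a monomorphism of $\Epi$, its restriction along a surjection $A\surj X$ with $A\in\cE$ factors through $\Omega$.
Hence so does $X\to\widehat\Omega$.
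\end{proof}

\section{Cohomology and cartesian closure}

This section proves statements \ref{P1} and \ref{P3} of the introduction.

\subsection{Dependent products}

\begin{lemma}
\label{lem:ambient}
Let $\cC$ be $\Epi$ or $\Epi^{\leq n}$ with $n\geq0$, and let $Z\to X\xrightarrow{f}Y$ be maps of $\cC$.
Their dependent product exists in $\cC$ if and only if the sheaf $f_*Z$ is in $\cC$, and then the two agree.
\end{lemma}
\begin{proof}
The subcategory $\cC$ is full, is closed under finite limits and contains $\cE$.
If $P$ is a dependent product in $\cC$, the comparison $P\to f_*Z$ is invertible on maps from each $B\to Y$ with $B\in\cE$, so it is invertible.
The converse is clear.
\end{proof}

The limit of a cosimplicial diagram of $n$-truncated objects can be computed on $\Delta_{\leq n+1}$ \cite[Lemma 3.4.3]{Anel}.
It is therefore a finite limit, indexed by a punctured cube \cite[Lemma 1.2.4.17]{HA}.

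\begin{lemma}[Reduction to maps of $\cE$]
\label{lem:reduction}
Let $\cZ$ be a class of $\cE$-finite maps closed under base change.
Assume that $f_*Z\in\Epi$ for all $f:A\to B$ in $\cE$ and all $Z\to A$ in $\cZ$.
Then $f_*Z\in\Epi$ for all $f:X\to Y$ in $\Epi$ and all $Z\to X$ in $\cZ$.
If a morphism of pretopoi from $\Epi$ to a $\Pi$-pretopos preserves the former products, it preserves the latter.
\end{lemma}
\begin{proof}
Both claims can be checked after base change along a surjection onto $Y$, so we may assume $Y\in\cE$.
We use induction on the truncation level $m$ of $X$, the case $m=0$ being the hypothesis.
Let $p_k:X_k\to X$ be a nerve as in Remark~\ref{rem:nerve}.
Since its quotient is universal,
\[
f_*Z=\lim_{[k]\in\Delta}\ (fp_k)_*\,p_k^*Z\qquad\text{over }Y.
\]
If $Z\to X$ is $n$-truncated, all terms are $n$-truncated over $Y$, so this is a finite limit.
The terms are in $\Epi$ by induction.
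The same formula holds in any $\Pi$-pretopos, and a morphism of pretopoi preserves the nerve and the finite limit.
This gives the second claim.
\end{proof}

For $n\geq0$, consider the condition
\begin{itemize}
\item[$(\Pi_n)$] $f_*Z\in\Epi$ for all maps $Z\to X\xrightarrow{f}Y$ of $\Epi$ such that $Z\to X$ is $n$-truncated.
\end{itemize}
By the two lemmas, it suffices to check $(\Pi_n)$ for $f$ in $\cE$, and $(\Pi_n)$ holds if and only if $\Epi^{\leq n}$ is locally cartesian closed.
In particular, $(\Pi_0)$ says that $\cE$ is locally cartesian closed.
The category $\Epi$ is locally cartesian closed if and only if all the $(\Pi_n)$ hold.

\subsection{The cohomological criterion}

Let $f:A\to B$ be a map of $\cE$.
An internal groupoid $\GG$ of $\cE_{/A}$ has a quotient $|\GG|\to A$ in $\Epi$.
By Remark~\ref{rem:nerve}, every 1-truncated object of $\Epi$ over $A$ is of this form.
For an abelian group $M$ of $\cE_{/A}$, the Eilenberg--Mac~Lane objects $K(M,n)\to A$ are iterated bar constructions, so they are in $\Epi$.
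The cohomology sheaves are
\[
R^1f_*\GG=\tau_0\big(f_*|\GG|\big)
\qquad\text{and}\qquad
R^nf_*M=\tau_0\big(f_*K(M,n)\big).
\]

For $k\geq1$, a \emph{$k$-gerbe} is a map which is $k$-truncated and $(k-1)$-connected.
The functor $G\mapsto K(G,k)$ is an equivalence from 0-truncated groups over $X$, abelian if $k\geq2$, to $k$-gerbes over $X$ with a section \cite[Proposition 7.2.2.12]{HTT}.
When $M$ is abelian, evaluation at the base point $\Aut(K(M,k))\to K(M,k)$ thus has fiber $\Aut(M)$, and it is split by translations.
This gives
\begin{equation}
\label{eq:aut}
\Aut(K(M,k))=K(M,k)\rtimes\Aut(M).
\end{equation}

\begin{lemma}[Abelian gerbes]
\label{lem:gerbe}
Let $W\to A$ be a $k$-gerbe of $\Epi$, with $A\in\cE$ and with $\pi_k$ abelian.
Then $W$ is the fiber product of two sections of $K(M,k+1)\to A$, for some abelian group $M$ of $\cE_{/A}$.
\end{lemma}
\begin{proof}
Let $H$ be the identity component of $\Aut_A(W)$.
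Locally on $A$ the gerbe has a section, and \eqref{eq:aut} applies.
It shows that $H$ is a $k$-gerbe and that $W$ is an $H$-torsor.
So $BH=K(M,k+1)$ with $M=\pi_kH$, and $W$ is the pullback of the base point of $BH$ along $A=W/H\to BH$.
The group $M$ is locally the $k$-fold loop object of $W$, so it is in $\cE$ by locality.
\end{proof}

\begin{proposition}
\label{prop:postnikov}
Assume that $\cE$ is locally cartesian closed and that all the sheaves $R^nf_*M$, $n\geq1$, are in $\cE$.
Let $f:A\to B$ be in $\cE$ and $Z\to A$ in $\Epi$.
Then $f_*Z\in\Epi$ in each of the following cases:
\begin{enumerate}
\item the fundamental groups of $Z\to A$ are abelian;
\item $f_*(\tau_1Z)\in\Epi$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first show that $X=f_*K(M,n)$ is in $\Epi$, by induction on $n$.
The case $n=0$ is $(\Pi_0)$.
For $n\geq1$, the sheaf $X$ is $\cE$-covered, by (Q) applied to $X\surj\tau_0X\in\cE$.
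Since $X$ is a group over $B$, its diagonal over $B$ is a base change of the unit $B\to X$.
The unit factors as
\[
B\surj X^\circ=B\times_{\tau_0X}X\hookrightarrow X.
\]
The second map is a base change of a map of $\cE$.
The base change of the first along itself is $f_*K(M,n-1)\to B$.
So both are $\cE$-finite, and $X\in\Epi$.

Now consider the $k$-gerbes $\tau_kZ\to\tau_{k-1}Z$.
We claim that $f_*\tau_kZ\to f_*\tau_{k-1}Z$ is $\cE$-finite whenever $\pi_k$ is abelian.
Its base change to an object $L\in\cE$ is $(f_L)_*W$, where $W\to A_L$ is a base change of the gerbe.
By Lemma~\ref{lem:gerbe},
\[
(f_L)_*W=L\times_{(f_L)_*K(M,k+1)}L,
\]
and this is in $\Epi$ by the first step.
This proves the claim.
The Postnikov tower of $Z$ is finite.
We climb it from $f_*\tau_0Z\in\cE$ in case (1), and from $f_*\tau_1Z$ in case (2).
\end{proof}

\begin{theorem}[Local cartesian closure]
\label{thm:lcc}
The following conditions on a small 1-pretopos $\cE$ are equivalent:
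\begin{enumerate}
\item $\Epi$ is locally cartesian closed;
\item $\cE$ is locally cartesian closed and, for every $f:A\to B$ in $\cE$, the sheaves $R^1f_*\GG$ and $R^nf_*M$ ($n\geq2$) are in $\cE$ for all groupoids $\GG$ and abelian groups $M$ of $\cE_{/A}$;
\item $\cE\simeq\cC^{\leq0}$ for a small $\Pi$-pretopos $\cC$ in which every object receives a surjection from a 0-truncated one.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2) follows from Lemma~\ref{lem:ambient} and the closure of $\Epi$ under truncation.

(2)$\Rightarrow$(1).
An abelian group is a groupoid, so the sheaves $R^1f_*M$ are in $\cE$ and Proposition~\ref{prop:postnikov} applies.
By its second case and Lemma~\ref{lem:reduction}, it suffices to show that $f_*Z\in\Epi$ for $Z=|\GG|$.
This sheaf is $\cE$-covered by (Q).
For any $Z\to A$, two maps $L\to f_*Z$ over $B$ correspond to two maps $s,t:A_L\to Z$ over $A$, and
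\begin{equation}
\label{eq:diagonal}
(s,t)^*\Delta(f_*Z\to B)\ =\ (f_L)_*\big((s,t)^*\Delta(Z\to A)\big).
\end{equation}
Here $\Delta(Z\to A)$ is 0-truncated, so $(\Pi_0)$ shows that the diagonal of $f_*Z\to B$ is $\cE$-finite.

(1)$\Rightarrow$(3).
Take $\cC=\Epi$.

(3)$\Rightarrow$(1).
The truncated objects of $\cC$ form a $\Pi$-pretopos, which is $\Epi$ by Proposition~\ref{prop:recognition}.
\end{proof}

\subsection{Weakly initial families of covers}

\begin{definition}[WISC]
Let $f:A\to B$ be a map in a pretopos or in a 1-pretopos.
A \emph{family of covers} of $f$ is a map $J\to B$ together with a surjection $p:C\surj A_J$.
It is \emph{weakly initial} if, for every $L\to B$ and every surjection $W\surj A_L$, there exist a surjection $L'\surj L$, a map $L'\to J$ over $B$, and a map $C\times_JL'\to W$ over $A_L$.
We say that $\cE$ satisfies \emph{WISC} if each of its maps has a weakly initial family of covers.
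\end{definition}

This is the internal form of the axiom that the surjections onto a given set admit a weakly initial set.
It is called AMC in \cite{vdB}.

\begin{example}
\label{ex:wisc}
\begin{enumerate}
\item Under the internal axiom of choice, the trivial family $J=B$, $C=A$ is weakly initial.
\item Suppose that $\cE$ has a covering class of projectives closed under pullbacks.
Choose $J\surj B$ and $C\surj A_J$ with $J$ and $C$ in this class.
This family is weakly initial: choose $L'$ in the class, lift it to $J$, and use that $C\times_JL'$ is projective.
\item The predicative toposes of \cite{vdB} are locally cartesian closed and satisfy WISC by definition.
They are stable under internal realizability and internal sheaves \cite[\S\S6--7]{vdB}, although sheaves need not have enough projectives.
\end{enumerate}
\end{example}

\begin{lemma}
\label{lem:wisc-sheaves}
A weakly initial family of $\cE$ remains weakly initial in $\Epi$ and in $\Sh(\cE)$.
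\end{lemma}
\begin{proof}
Cover $L$ by objects $L_i$ of $\cE$, using a single one if $L\in\Epi$.
By (Q), each $W_{L_i}\surj A_{L_i}$ is refined by a surjection of $\cE$.
Apply weak initiality to these, and take the sum of the resulting $L'_i$.
\end{proof}

The main construction makes sense in any $\Pi$-pretopos.
Its input is a map $f:A\to B$, a family of covers $(J,p)$ of $f$, a map $Z\to A$ and a surjection $q:Y\surj Z$.
\begin{itemize}
\item Let $T\to J$ be the dependent product of $Y\times_AC\to C$ along $C\to J$.
It comes with an evaluation map $t:C_T\to Y$ over $A$, where $C_T=C\times_JT$.
\item Let $D\to Z_T$ be the dependent product of the graph $C_T\to Z\times_AC_T$ of $qt$ along the map $Z\times_AC_T\to Z_T$ induced by $p$.
\item Let $T'=(f_T)_*D$, where $D$ is viewed over $A_T$.
The map $D\to Z_T$ induces a map $e:T'\to f_*Z$.
\end{itemize}
In the notation of type theory, with $A_j$ the fiber of $A_J\to J$,
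\[
T'=\sum_{(j,t):T}\ \prod_{a:A_j}\ \sum_{z:Z_a}\ \prod_{c:C_{j,a}}\big(z=qt(c)\big).
\]
A point of $T'$ is a section of $Z$ together with a lift to $Y$ over one of the covers of the family.

\begin{lemma}
\label{lem:cocycles}
\begin{enumerate}
\item If $Z\to A$ is $n$-truncated, the graph of $qt$ and the map $D\to A_T$ are $(n-1)$-truncated.
\item If the family is weakly initial, $e$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The graph is a base change of $\Delta(Z\to A)$.
The map $D\to A_T$ is the base change of the unit $\eta:Z_T\to(p_T)_*p_T^*Z_T$ along the section defined by $qt$.
So it suffices to show that $\eta$ is $(n-1)$-truncated.
This is local on $A_T$, and we may assume that the surjection $p_T$ has a section.
Evaluation at that section is a retraction $r$ of $\eta$.
The map $r$ is $n$-truncated, being a map between $n$-truncated objects over $A_T$.
Its section $\eta$ is a base change of $\Delta r$, so it is $(n-1)$-truncated.

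(2) Let $L=f_*Z$, with universal section $s:A_L\to Z$.
Apply weak initiality to $A_L\times_ZY\surj A_L$.
We obtain $L'\surj L$, a map $L'\to J$, a map $t':C\times_JL'\to Y$ over $A$, and a homotopy $sp\simeq qt'$ over $A$.
The map $t'$ lifts $L'\to J$ to $T$.
The section $s$ and the homotopy lift it further to $T'$.
The composite of this lift with $e$ is the surjection $L'\surj L$.
\end{proof}

\begin{theorem}
\label{thm:wisc}
If $\cE$ is locally cartesian closed and satisfies WISC, then $\Epi$ is locally cartesian closed.
\end{theorem}
\begin{proof}
Let $n\geq1$ and assume $(\Pi_{n-1})$.
Let $f:A\to B$ be in $\cE$ and let $Z\to A$ be an $n$-truncated map of $\Epi$.
By \eqref{eq:diagonal}, the diagonal of $f_*Z\to B$ is $\cE$-finite.
It remains to see that $f_*Z$ is $\cE$-covered.

Choose $q:Y\surj Z$ with $Y\in\cE$ and a weakly initial family for $f$ in $\cE$, and perform the construction in $\Sh(\cE)$.
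Then $T\in\cE$ by $(\Pi_0)$.
By Lemma~\ref{lem:cocycles}(1), $D$ and then $T'$ are dependent products of $(n-1)$-truncated maps of $\Epi$, so they are in $\Epi$.
By Lemmas~\ref{lem:wisc-sheaves} and \ref{lem:cocycles}(2), $T'\to f_*Z$ is surjective.
This proves $(\Pi_n)$.
\end{proof}

\section{Univalent families}

This section proves statement \ref{P2}.

\subsection{The criterion for univalence}

In a category $\cC$ with finite limits, a map $u:U'\to U$ is \emph{univalent} if, for every $X$, pulling back $u$ embeds $\Map(X,U)$ as a union of components of the core of $\cC_{/X}$.
The category has \emph{enough univalent maps} if every map is a base change of a univalent one.
For sheaves $P$ and $Q$ over $X$, we denote by $\Iso_X(P,Q)\to X$ the sheaf of equivalences between them.

\begin{lemma}
\label{lem:iso}
Assume that $\cE$ is locally cartesian closed.
If $W\to V$ and $W'\to V$ are $n$-gerbes of $\Epi$, the map $\Iso_V(W,W')\to V$ is $\cE$-finite and has abelian fundamental groups.
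\end{lemma}
\begin{proof}
By locality we may assume that $V\in\cE$, $W=K(G,n)$ and $W'=K(G',n)$, for groups $G,G'$ of $\cE_{/V}$.
Evaluation at the base point is a map $\Iso_V(W,W')\to W'$.
Its base change along $V\surj W'$ is the sheaf of group isomorphisms from $G$ to $G'$, which is in $\cE$.
This proves the first claim.
Any local section of $\Iso_V(W,W')$ identifies it with the group $\Aut_V(W)$, pointed at the identity.
The fundamental group of a group object is abelian.
\end{proof}

\begin{theorem}[Enough univalent maps]
\label{thm:univ}
If $\cE$ is locally cartesian closed, the following conditions are equivalent:
\begin{enumerate}
\item $\Epi$ has enough univalent maps;
\item $R^nf_*M\in\cE$ for all $n\geq1$, all $f:A\to B$ in $\cE$, and all abelian groups $M$ of $\cE_{/A}$;
\item $\Iso_X(P,Q)\in\Epi$ for all maps $P\to X$ and $Q\to X$ of $\Epi$.
\end{enumerate}
When they hold, every map of $\Epi$ is a base change of a univalent map $u$ which is closed under diagonals, meaning that $\Delta u$ is a base change of $u$.
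\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2).
Let $P=K(M,n)$, and write the composite $P\to A\to B$ as the base change of a univalent map along $b:B\to U$.
By univalence, $\Aut_B(P)$ is the base change of the diagonal of $U$ along $(b,b)$, so it is in $\Epi$.
Since $A=\tau_0P$, there is a map $\Aut_B(P)\to\Aut_B(A)$.
Its codomain is in $\cE$, and its fiber at the identity is $f_*\Aut_A(P)$.
By \eqref{eq:aut}, this fiber maps to $f_*\Aut(M)\in\cE$, with fiber $f_*K(M,n)$ at the identity.
So $f_*K(M,n)\in\Epi$, and its 0-truncation is in $\cE$.

(2)$\Rightarrow$(3).
By locality we may assume $X\in\cE$.
We use induction on a common truncation level $n$ of $P$ and $Q$.
For $n=0$, we use that $\cE$ is locally cartesian closed.
For $n\geq1$, it suffices to show that the truncated map
\[
\Iso_X(P,Q)\longrightarrow\Iso_X(\tau_{n-1}P,\tau_{n-1}Q)
\]
is $\cE$-finite.
A map from $L\in\cE$ to the codomain identifies $\tau_{n-1}P_L$ and $\tau_{n-1}Q_L$ with a single object $h:V\to L$.
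The corresponding base change is $h_*\Iso_V(P_L,Q_L)$, and $P_L$ and $Q_L$ are $n$-gerbes over $V$.
Let $\cZ$ be the class of $\cE$-finite maps with abelian fundamental groups.
It contains $\Iso_V(P_L,Q_L)\to V$ by Lemma~\ref{lem:iso}.
It satisfies the hypothesis of Lemma~\ref{lem:reduction} by Proposition~\ref{prop:postnikov}(1).
So $h_*\Iso_V(P_L,Q_L)\in\Epi$.

(3)$\Rightarrow$(1).
We form the univalent reflection as in \cite[Appendix A.3]{Anel}.
A map $g:P\to X$ of $\Epi$ is classified by a map from $X$ to an object classifier of $\Sh(\cE)$ \cite[\S6.1.6]{HTT}.
Let $U$ be the image of this map and $u:U'\to U$ the restriction of the universal family, which is univalent.
We have $X\times_UX=\Iso_{X\times X}(P\times X,X\times P)$.
So the nerve of $X\surj U$ lies in $\Epi$, and $U\in\Epi$.
By locality, $U'\in\Epi$ too.

The last claim is proved as in \cite[Proposition 4.2.4]{Anel}.
Replace $g$ by $\coprod_{k\leq N}\Delta^kg$, where $\Delta^Ng$ is invertible.
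Then $\Delta g$ is a base change of $g$.
It is also the base change of $\Delta u$ along a surjection, so the classifying map of $\Delta u$ factors through $U$.
\end{proof}

Theorems~\ref{thm:lcc}, \ref{thm:wisc} and \ref{thm:univ}, together with Proposition~\ref{prop:omega}, give the following.

\begin{corollary}
\label{cor:all}
For every small elementary 1-topos $\cE$ satisfying WISC, $\Epi$ is a $\Pi$-pretopos with a subobject classifier and enough univalent maps closed under diagonals, and $\Epi^{\leq0}=\cE$.
\end{corollary}

\section{Initiality properties}

This section proves statement \ref{P4}.

\subsection{Initial pretopos under \texorpdfstring{$\cE$}{E}}

We call a functor from $\cE$ to a pretopos \emph{coherent} if it preserves finite limits, finite sums and surjections.
The next result is the version with sums of the universal property in \cite{Stefanich}.

\begin{proposition}
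\label{prop:initial}
For every pretopos $\cF$, restriction is an equivalence from morphisms of pretopoi $\Epi\to\cF$ to coherent functors $\cE\to\cF$.
\end{proposition}
\begin{proof}
Enlarging the universe, we may assume that $\cF$ is small.
For a coherent functor $i$, the left Kan extension $i_!:\Sh(\cE)\to\Sh(\cF)$ preserves colimits and finite limits \cite[Proposition 6.2.3.20]{HTT}.
It sends $\Epi$ into $\cF$ by Remark~\ref{rem:nerve}, so restriction is essentially surjective.
If $j:\Epi\to\cF$ is a morphism of pretopoi, the canonical map $(j|_\cE)_!\to j$ is invertible on $\cE$, hence on $\Epi$ by the same remark.
So every such $j$ is a left Kan extension, and restriction is fully faithful.
\end{proof}

\subsection{Initial \texorpdfstring{$\Pi$}{Pi}-pretopos under \texorpdfstring{$\cE$}{E}}

Let $\cE$ be locally cartesian closed and satisfy WISC.
An \emph{interpretation} of $\cE$ in a $\Pi$-pretopos $\cF$ is a coherent functor $i:\cE\to\cF$ which preserves dependent products, and such that each map of $\cE$ has a weakly initial family whose image is weakly initial in $\cF$.
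The inclusion $\cE\subset\Epi$ is an interpretation by Lemmas~\ref{lem:ambient} and \ref{lem:wisc-sheaves}.

\begin{theorem}
\label{thm:initial}
The inclusion $\cE\subset\Epi$ is the initial interpretation: every interpretation $i:\cE\to\cF$ extends uniquely to a morphism of pretopoi $\Epi\to\cF$ preserving dependent products.
\end{theorem}
\begin{proof}
We also write $i$ for the extension given by Proposition~\ref{prop:initial}.
We show by induction on $n$ that it preserves dependent products of $n$-truncated maps.
By Lemma~\ref{lem:reduction}, it suffices to consider $f:A\to B$ in $\cE$ and an $n$-truncated map $Z\to A$.
The case $n=0$ is then part of the hypothesis.

Let $n\geq1$, and let $\theta:i(f_*Z)\to(if)_*(iZ)$ be the comparison map.
Formula \eqref{eq:diagonal}, with $L=f_*Z\times_Bf_*Z$, presents the diagonal of $f_*Z\to B$ as a dependent product of an $(n-1)$-truncated map.
By induction $i$ preserves this product.
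By \eqref{eq:diagonal} in $\cF$, the diagonal of $i(f_*Z)$ over $iB$ is therefore the base change of the diagonal of $(if)_*(iZ)$ along $\theta\times_{iB}\theta$.
This means that $\theta$ is a monomorphism.

Now form $T$, $D$, $T'$ and $e$ as in the proof of Theorem~\ref{thm:wisc}, from a family whose image is weakly initial.
By Lemma~\ref{lem:cocycles}(1) and induction, $i$ preserves the three dependent products involved.
So $\theta\circ i(e)$ is the map obtained from the same construction in $\cF$.
It is surjective by Lemma~\ref{lem:cocycles}(2).
Hence $\theta$ is surjective, and so invertible.
\end{proof}

\begin{remark}
If $\cE$ has internal choice, one can use the trivial families.
A coherent functor preserving dependent products is then an interpretation as soon as each $if$ is internally projective over its codomain.
For finite sets all of this is automatic, since dependent products along $if$ are finite products.
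We recover that $\cS_\pi$ is the initial $\Pi$-pretopos.
By Proposition~\ref{prop:omega}, the extension of $i$ preserves the subobject classifier whenever $i$ does, which generalizes \cite[Corollary 5.3.1]{Anel}.
\end{remark}

\section{Counterexamples}

This section proves Facts \ref{Fa}--\ref{Fd}.
All four come from one construction, applied to different families of groups.

\subsection{Actions of long products of groups}

We fix an uncountable strong limit cardinal $\kappa$, for instance $\beth_\omega$.
We also fix nontrivial groups $S_\alpha$, for $\alpha<\kappa$, with $|S_\alpha|\leq\max(|\alpha|,\aleph_0)$.
For a finite set $I\subset\kappa$, put $S_I=\prod_{\alpha\in I}S_\alpha$.
The letters $\beta\leq\gamma$ denote infinite ordinals below $\kappa$.

Let $G_\beta=\prod_{\alpha<\beta}S_\alpha$, with the product of the discrete topologies.
Let $\cE_\beta$ be the 1-category of continuous $G_\beta$-sets of cardinality less than $\kappa$.
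The projections $G_\gamma\to G_\beta$ give full embeddings $\cE_\beta\subset\cE_\gamma$.
For the rest of the paper,
\[
\cE=\bigcup_{\beta<\kappa}\cE_\beta.
\]

To describe $\Epi$, let $O_\beta\subset\cE_\beta$ be the full subcategory of the $G_\beta$-sets $S_I$, for finite $I\subset\beta$.
There are maps $S_{I'}\to S_I$ only if $I\subset I'$, and they are the translates of the projection.
Let $\cX_\beta$ be the topos of sheaves on $O_\beta$ for the topology of nonempty sieves.
We write $X(I)$ for $X(S_I)$.
We need three properties of these topoi.

\smallskip\noindent\emph{Sheaves.}
The sieve generated by $S_{I'}\to S_I$ is the quotient of the representable presheaf $S_{I'}$ by a free action of $S_{I'\setminus I}$.
Such sieves are stable under base change, and every nonempty sieve contains one.
So a presheaf $X$ is a sheaf if and only if
\begin{equation}
\label{eq:sheaf}
X(I)\ \simeq\ X(I')^{hS_{I'\setminus I}}\qquad\text{for all }I\subset I'.
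\end{equation}

\smallskip\noindent\emph{Stalks.}
The \emph{stalk} $X_\infty=\colim_IX(I)$ carries an action of the abstract group $G_\beta$.
On presheaves, this functor preserves colimits and finite limits, and it inverts covering sieves.
It is thus unchanged by sheafification, and preserves colimits and finite limits of sheaves.
It identifies $\cX_\beta^{\leq0}$ with continuous $G_\beta$-sets \cite[\S III.9]{MM}.
In particular it detects surjections.

\smallskip\noindent\emph{Inflation.}
Restriction along $O_\beta\subset O_\gamma$ preserves sheaves by \eqref{eq:sheaf}.
We call its left adjoint $\iota:\cX_\beta\to\cX_\gamma$ the \emph{inflation}.
The inclusion $O_\beta\subset O_\gamma$ has the left adjoint $S_I\mapsto S_{I\cap\beta}$, so $\iota X$ is the sheafification of $I\mapsto X(I\cap\beta)$.
Hence $\iota$ preserves finite limits, colimits, representables and stalks, and it extends $\cE_\beta\subset\cE_\gamma$.

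\smallskip
We say that a space has \emph{size} $\leq\lambda$ if its set of components and all its homotopy groups have cardinality $\leq\lambda$.
Let $\cC_\beta\subset\cX_\beta$ consist of the truncated sheaves whose stalk has size $\leq\lambda$ for some $\lambda<\kappa$.

\begin{lemma}
\label{lem:colimit}
The 1-category $\cE$ is a 1-pretopos, and $\Epi\simeq\colim_{\beta<\kappa}\cC_\beta$.
\end{lemma}
\begin{proof}
Long exact sequences of stalks show that $\cC_\beta\subset\cX_\beta$ is closed under finite limits, finite sums and quotients of Segal groupoids.
So $\cC_\beta$ is a pretopos, with $\cC_\beta^{\leq0}=\cE_\beta$.
Suppose that $X_\infty$ has size $\leq\lambda$, with $\lambda\geq|\beta|$.
Representing each component of $X_\infty$ by a map $S_I\to X$, we obtain a surjection onto $X$ from a $G_\beta$-set of cardinality $\leq\lambda$.

A filtered colimit of small pretopoi with truncated objects, along morphisms of pretopoi and computed in categories, is again such a pretopos \cite[Proposition A.8.3.1]{SAG}.
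The 0-truncated objects of $\colim\cC_\beta$ form $\cE$, and they cover all objects.
So Proposition~\ref{prop:recognition} applies.
\end{proof}

\begin{lemma}
\label{lem:size}
For $f:A\to B$ in $\cE_\beta$ and $Z\to A$ in $\cC_\beta$, the dependent product $f_*Z$ computed in $\cX_\beta$ is in $\cC_\beta$.
\end{lemma}
\begin{proof}
Choose a cardinal $\nu<\kappa$ bounding $|\beta|$, $|A|$, $|B|$ and the size of $Z_\infty$.
Put $\lambda=2^\nu$, so that $\lambda^\nu=\lambda<\kappa$.
For fixed $m$, the $m$-truncated spaces of size $\leq\lambda$ are closed under finite limits and under products of at most $\nu$ factors.
They are therefore closed under homotopy fixed points for groups of cardinality $\leq\nu$, which are cosimplicial limits of such products.

We claim that if $X$ is an $m$-truncated sheaf and $X_\infty$ has size $\leq\lambda$, then every $X(I)$ has size $\leq\lambda$.
For $m=0$, we have $X(I)\subset X_\infty$.
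Let $m\geq1$.
For $x\in X(I)$, the loop space $\Omega_xX(I)$ is a union of components of $(S_I\times_XS_I)(I)$.
By induction, every component of every $X(I)$ thus has size $\leq\lambda$.
Choose a surjection $Y\surj X$ from a $G_\beta$-set of cardinality $\leq\lambda$, and let $X'\subset X$ be its image as a presheaf.
The values of $X'$ have size $\leq\lambda$.
Every point of $X(I)$ restricts into $X'(I')$ for some $I'\supset I$.
By \eqref{eq:sheaf}, $X(I)$ is then the union of its subspaces $X'(I')^{hS_{I'\setminus I}}$.
There are at most $\nu$ of them, which proves the claim.

Now $(f_*Z)(I)$ is the sum, over $b\in B(I)$, of the spaces $\Map_A(A_b,Z)$, where $A_b=A\times_BS_I$.
Each of these is a union of components of $\Map(A_b,Z)$.
The $G_\beta$-set $A_b$ is a sum of at most $\nu$ orbits $S_{I'}/H$, and $\Map(S_{I'}/H,Z)=Z(I')^{hH}$.
So the values of $f_*Z$ have size $\leq\lambda$, and so does its stalk.
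\end{proof}

\subsection{Existence and absence of dependent products}

Dependent products along maps of $\cE_\beta$ exist at each stage.
The question is whether they survive inflation.

\begin{proposition}[Existence]
\label{prop:existence}
Let $f:A\to B$ be in $\cE_\beta$ and let $Z\to A$ be an $m$-truncated map of $\cC_\beta$, with $m\geq0$.
Assume that, for all $\alpha\geq\beta$,
\begin{enumerate}[label=(\roman*)]
\item $H_k(S_\alpha;\ZZ)=0$ for $1\leq k\leq m$;
\item every morphism from $S_\alpha$ to a fundamental group of $Z_\infty$ is trivial.
\end{enumerate}
Then the dependent product of $Z$ along $f$ exists in $\Epi$.
\end{proposition}
\begin{proof}
Call a space $V$ \emph{null} if $V\to\Map(BS_\alpha,V)$ is invertible for all $\alpha\geq\beta$.
Equivalently, the spaces of pointed maps from $BS_\alpha$ to $V$ are contractible, for all base points of $V$.
Null spaces include sets, and they are closed under limits, sums and passage to unions of components.
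Call a sheaf of $\cX_\beta$ null if all its values are.

\smallskip\noindent\emph{Step 1: $Z$ is null.}
Fix $x\in Z(I)$.
For $1\leq k\leq m$, let $\Phi_k$ be the fiber of $(\tau_kZ)(I)\to(\tau_{k-1}Z)(I)$ at $x$.
It is the space of sections over $S_I$ of $K(M_k,k)$, where $M_k$ is the homotopy sheaf $\pi_k(Z,x)$.
For $k\geq2$, it is a product of Eilenberg--Mac~Lane spaces of abelian groups in degrees $\leq k$.
By (i), the reduced cohomology of $BS_\alpha$ with constant coefficients vanishes in degrees $\leq m$.
So the space of pointed maps $BS_\alpha\to\Phi_k$ is contractible.
The base component of $\Phi_1$ is the classifying space of the group of sections of $M_1$, which is a subgroup of $\pi_1(Z_\infty,x)$.
By (ii), the space of pointed maps $BS_\alpha\to\Phi_1$ is contractible too.
Since $(\tau_0Z)(I)$ is a set, induction along the tower shows that $Z(I)$ is null.

It follows that $f_*Z$ is null, by the description of its values in the proof of Lemma~\ref{lem:size}.

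\smallskip\noindent\emph{Step 2: inflation of a null sheaf $N$.}
Let $I\subset I'$ be finite subsets of $\gamma$, and write $I'\setminus I=I_0\sqcup I_1$ with $I_0\subset\beta$ and $I_1\cap\beta=\emptyset$.
The group $S_{I_0}\times S_{I_1}$ acts on $N(I'\cap\beta)$ through its first factor, so
\[
N(I'\cap\beta)^{hS_{I'\setminus I}}
=\Map\big(BS_{I_1},N(I\cap\beta)\big)
=N(I\cap\beta).
\]
Thus no sheafification is needed, and $(\iota N)(I)=N(I\cap\beta)$.
We deduce that, for every $X\in\cX_\beta$ and every finite $I_1\subset\gamma\setminus\beta$, the natural map
\begin{equation}
\label{eq:null}
\Map(X,N)\longrightarrow\Map(S_{I_1}\times\iota X,\iota N)
\end{equation}
is invertible.
Indeed, both sides send colimits in $X$ to limits, and we have just treated representable $X$.

\smallskip\noindent\emph{Step 3: inflation preserves $f_*Z$.}
Write a finite $I\subset\gamma$ as $I_0\sqcup I_1$ with $I_0=I\cap\beta$.
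Let $b\in(\iota B)(I)=B(I_0)$ and $A_b=A\times_BS_{I_0}$.
By Step 2 for $N=f_*Z$, the fiber over $b$ of the comparison map $\iota(f_*Z)(I)\to((\iota f)_*\iota Z)(I)$ is
\[
\Map_A(A_b,Z)\longrightarrow\Map_{\iota A}(S_{I_1}\times\iota A_b,\iota Z).
\]
This is invertible by \eqref{eq:null} for $N=Z$ and $N=A$.

\smallskip
So $f_*Z$, which is in $\cC_\beta$ by Lemma~\ref{lem:size}, has the required universal property in every $\cC_\gamma$.
Mapping spaces in a filtered colimit of categories are the colimits of the mapping spaces, so it has this property in $\Epi$.
\end{proof}

\begin{corollary}
\label{cor:topos}
The 1-category $\cE$ is a Boolean elementary 1-topos with a natural numbers object.
\end{corollary}
\begin{proof}
For $m=0$, conditions (i) and (ii) always hold, so $\cE$ is locally cartesian closed.
The sets $2$ and $\NN$, with the trivial action, are a subobject classifier and a natural numbers object.
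\end{proof}

\begin{proposition}[Absence]
\label{prop:absence}
Let $n\geq1$ and let $M$ be a countable group, abelian if $n\geq2$.
Assume that for every $\alpha$ there is a map $c_\alpha:BS_\alpha\to K(M,n)$ which is not homotopic to a constant.
Then there are $\kappa$ maps $\NN\to K(M,n)$ in $\Epi$, no two of which become homotopic on $L\times\NN$ for any nonempty $L\in\cE$.
Consequently, the sheaf $\tau_0(K(M,n)^\NN)$ is not in $\cE$, and the exponential $K(M,n)^\NN$ exists neither in $\Epi^{\leq n}$ nor in $\Epi$.
\end{proposition}
\begin{proof}
For $\alpha<\beta$, the $G_\beta$-set $S_{\{\alpha\}}$ is a torsor under the constant group $S_\alpha$.
Composing its classifying map with $c_\alpha$ gives a point $y_\alpha$ of the constant sheaf $K(M,n)$ of $\cX_\beta$.
On stalks with their group action, $y_\alpha$ is the composite $BG_\beta\to BS_\alpha\to K(M,n)$.
For each of the $\kappa$ limit ordinals $\delta<\kappa$, put
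\[
x_\delta=(y_{\delta+k})_{k\in\NN}:\NN\longrightarrow K(M,n)\qquad\text{in }\cC_{\delta+\omega}.
\]

Suppose that $\delta\neq\delta'$, and that $x_\delta$ and $x_{\delta'}$ are homotopic on $L\times\NN$ with $L$ nonempty.
The homotopy exists in some $\cC_\gamma$, and we may assume that $L=S_I$.
Choose $k$ such that $\alpha=\delta+k$ is not in $I$.
Restrict the homotopy to $S_I\times\{k\}$, pass to stalks, and restrict the action to the factor $S_\alpha\subset G_\gamma$.
This factor acts trivially on $S_I$.
We thus obtain a homotopy between $c_\alpha$ and the composite $BS_\alpha\to BG_\gamma\to BS_{\delta'+k}\to K(M,n)$.
The composite is constant because $\delta'+k\neq\alpha$, and this is a contradiction.

By (Q), the $x_\delta$ define $\kappa$ distinct global sections of $\tau_0(K(M,n)^\NN)$.
An object of $\cE$ has fewer than $\kappa$ global sections.
The last claim follows from Lemma~\ref{lem:ambient} and Proposition~\ref{prop:pretopos}.
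\end{proof}

\subsection{Independence of the conditions}

Every group of infinite cardinality $\mu$ embeds in an algebraically closed group of cardinality $\mu$ \cite{Scott}.
Algebraically closed groups are simple \cite{Neumann} and acyclic, that is, they have the integral homology of a point \cite{BDH}.
So every group of cardinality $\leq\mu$ embeds in a simple acyclic group of cardinality $\mu$.
The next lemma combines this with the suspension of groups by amalgamation used in \cite{BDH}.

\begin{lemma}
\label{lem:groups}
For $n\geq2$ and $\mu$ infinite, there is a group of cardinality $\mu$ which has the integral homology of the $n$-sphere and has no nontrivial morphism to a group of cardinality less than $\mu$.
\end{lemma}
\begin{proof}
Put $\Gamma_1=\ZZ$.
Embed $\Gamma_k$ in a simple acyclic group $V_k$ of cardinality $\mu$, and put $\Gamma_{k+1}=V_k*_{\Gamma_k}V_k$.
The Mayer--Vietoris sequence gives $\widetilde H_{j+1}(\Gamma_{k+1})=\widetilde H_j(\Gamma_k)$, so $\Gamma_n$ has the homology of the $n$-sphere.
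For $n\geq2$ it is generated by two simple groups of cardinality $\mu$, and a morphism to a smaller group kills both.
\end{proof}

\begin{theorem}[Strict hierarchy]
\label{thm:hierarchy}
For every $n\geq1$, there is a Boolean elementary 1-topos $\cE$ with a natural numbers object such that $\Epi^{\leq n-1}$ is locally cartesian closed, $\Epi^{\leq n}$ is not cartesian closed, and $\Epi$ does not have enough univalent maps.
\end{theorem}
\begin{proof}
For $n=1$, take $S_\alpha=\ZZ/2$.
For $n\geq2$, take the group of Lemma~\ref{lem:groups} with $\mu=\max(|\alpha|,\aleph_0)$.
In both cases $H^n(S_\alpha;\ZZ/2)\neq0$.
The two negative claims follow from Proposition~\ref{prop:absence} and Theorem~\ref{thm:univ}.

It remains to check $(\Pi_{n-1})$ for $f$ in $\cE$.
For $n=1$ this is Corollary~\ref{cor:topos}.
Let $n\geq2$, let $f:A\to B$ be in $\cE$, and let $Z\to A$ be an $(n-1)$-truncated map of $\Epi$.
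By Lemma~\ref{lem:colimit}, these data come from some $\cC_\beta$, with $Z$ already $(n-1)$-truncated.
Let $\lambda<\kappa$ be an infinite bound for the size of $Z_\infty$.
Inflation does not change the stalk, so we may increase $\beta$ until $|\beta|>\lambda$.
Then Proposition~\ref{prop:existence} applies with $m=n-1$.
\end{proof}

\begin{theorem}
\label{thm:univ-not-cc}
There is a Boolean elementary 1-topos $\cE$ with a natural numbers object such that $\Epi$ has a subobject classifier and enough univalent maps, but is not cartesian closed.
\end{theorem}
\begin{proof}
Take all the $S_\alpha$ equal to a single countably infinite acyclic group $S$.
Let $f:A\to B$ be in $\cE_\beta$ and let $M$ be an abelian group over $A$ in $\cE_\beta$.
The stalk of $K(M,n)$ has abelian fundamental groups and $S$ is perfect, so Proposition~\ref{prop:existence} applies to $K(M,n)\to A$.
By Lemma~\ref{lem:ambient}, all the sheaves $R^nf_*M$ are thus in $\cE$, and Theorem~\ref{thm:univ} gives enough univalent maps.
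On the other hand, Proposition~\ref{prop:absence}, applied to the identity of $BS$, shows that $(BS)^\NN$ does not exist in $\Epi$.
\end{proof}

\begin{theorem}
\label{thm:not-wisc}
There is a Boolean elementary 1-topos $\cE$ with a natural numbers object which does not satisfy WISC, and such that $\Epi$ is locally cartesian closed.
\end{theorem}
\begin{proof}
Take for $S_\alpha$ a simple acyclic group of cardinality $\max(|\alpha|,\aleph_0)$.
The second paragraph of the proof of Theorem~\ref{thm:hierarchy} now applies at every truncation level, so $\Epi$ is locally cartesian closed.

Suppose that $C\surj\NN\times J$ is a weakly initial family of covers of $\NN\to1$.
It lies in some $\cE_\beta$.
Consider the surjection $W=\coprod_kS_{\{\beta+k\}}\surj\NN$ of $\cE_{\beta+\omega}$.
There are a nonempty $L'$, a map $j:L'\to J$, and a map $C\times_JL'\to W$ over $\NN$.
Pick $l\in L'$.
By continuity, $l$ is fixed by $S_{\beta+k}$ for some $k$.
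Pick $c\in C$ above $(k,j(l))$.
Then $S_{\beta+k}$ fixes $(c,l)$, but it has no fixed point in the fiber of $W$ over $k$.
This is a contradiction.
\end{proof}

\subsection{A 1-topos without higher analogue}

The last result makes no exactness, truncation or covering assumption on the extension.
We use the theorem of Frey and Rasekh \cite{FR} that a locally cartesian closed category with a subobject classifier has disjoint and universal finite sums.

\begin{theorem}
\label{thm:none}
Let $\cE$ be the 1-topos obtained from $S_\alpha=\ZZ/2$.
There is no locally cartesian closed category $\cD$ with finite limits and enough univalent maps such that $\cD^{\leq0}\simeq\cE$.
\end{theorem}
\begin{proof}
Suppose that $\cD$ exists.
The subcategory $\cE=\cD^{\leq0}$ is closed under finite limits, subobjects and dependent products.

\smallskip\noindent\emph{Step 1: the map $\top:1\to\Omega$ of $\cE$ classifies the subobjects of $\cD$.}
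A monomorphism of $\cD$ is a base change of a univalent map $v:V'\to V$.
Let $V_0\to V$ be the dependent product of $\Delta v$ along $V'\times_VV'\to V$.
A diagonal always has a retraction, so its space of sections is contractible if it is invertible and empty otherwise.
Hence $V_0\subset V$ is the subobject over which $v$ is a monomorphism.
By univalence, $\Map(X,V_0)$ embeds in the set of subobjects of $X$, so $V_0\in\cE$.
The given monomorphism is thus a base change of a monomorphism of $\cE$, and so of $\top$.

For uniqueness, consider the subobject of $\Omega\times\Omega$ over which the two pullbacks of $\top$ coincide.
It is built from finite limits and dependent products, so it can be computed in $\cE$, where it is the diagonal.

By \cite{FR}, any two maps of $\cD$ are now base changes of their sum, hence of a common univalent map.

\smallskip\noindent\emph{Step 2: double covers.}
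Let $u:U'\to U$ be a univalent map having $2\to1$ as a base change.
We claim that every $\ZZ/2$-torsor $P\to\NN$ of $\cE$ is a base change of $u$.
Choose a univalent map, with codomain $V$, of which both $u$ and $P\to\NN$ are base changes.
The map $U\to V$ is a monomorphism by univalence.
Since $P\times_\NN P=2\times P$, the composite $P\to\NN\to V$ factors through $U$.
So the epimorphism $P\to\NN$ of $\cE$ factors through the subobject $\NN\times_VU\subset\NN$.
This subobject is therefore all of $\NN$, which proves the claim.

\smallskip\noindent\emph{Step 3: counting.}
Proposition~\ref{prop:absence}, with $n=1$ and $M=\ZZ/2$, provides $\kappa$ torsors $P_\delta\to\NN$.
By Step 2 they are classified by points $t_\delta$ of $T=U^\NN$.
By univalence, the fiber of the diagonal $d:T\to T\times T$ at $(t_\delta,t_{\delta'})$ is the object $L_{\delta\delta'}\in\cE$ of isomorphisms $P_\delta\simeq P_{\delta'}$ over $\NN$.
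An isomorphism of double covers is an isomorphism of torsors, so $L_{\delta\delta'}$ is empty for $\delta\neq\delta'$ by Proposition~\ref{prop:absence}.
It has a global section for $\delta=\delta'$.

Let $\emptyset$ be the empty object of $\cE$.
The dependent product $d_*(\emptyset\times T)$ is a subobject of $T\times T$.
By Step 1 it defines a map $\chi:T\to\Omega^T$.
The truth value $\chi(t_\delta)(t_{\delta'})$ is the exponential $\emptyset^{L_{\delta\delta'}}$, which is true for $\delta\neq\delta'$ and false for $\delta=\delta'$.
So the $\chi(t_\delta)$ are $\kappa$ distinct global sections of $\Omega^T$.
But $\Omega^T$ is 0-truncated, so it is in $\cE$ and has fewer than $\kappa$ elements.
\end{proof}

\end{document}
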